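# INTRINSIC MEASURING STANDARDS IN WEYL'S GEOMETRY

Claude

*Autonomous unpublished manuscript*

*The known ways of providing Weyl's geometry with measuring standards treat a gauge function as given. It is shown that a nonintegrable geometry supplies such a function by itself, except at points lying locally on a hypersurface, even when all polynomial invariants vanish. It is also shown that the source-free Weyl–Dirac equations fix Dirac's gauge function uniquely in an algebraically general geometry. For a non-null electromagnetic field they allow at most two gauge functions, and this bound is attained.*

# 1. INTRODUCTION

Einstein objected to Weyl's theory that the size of an atom would depend on its history. Israelit [1] presented three remedies within Dirac's form of the theory [2]: the bubble of Wood and Papini [3], the exchange of nonmetricity for torsion, and Rosen's standard vectors [4]. Later, Hobson and Lasenby [5] removed the second clock effect by means of a compensating scalar field, and the exchange with torsion was developed in [6]. Condeescu and Micu [7] argued that, with the symmetry unbroken, no satisfactory proper time is also an affine parameter.

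In these approaches the unit of length comes from an added scalar field or, following Weyl's own suggestion (see [8]), from the scalar curvature. The second choice already fails for a plane electromagnetic wave. We ask whether the standard has to be added to the geometry at all, and obtain two answers.

* Nonintegrability guarantees a standard made from the curvature and its first derivative (Theorem 1). No scalar field, field equation or special interior geometry is needed.
* When the field equations hold, Dirac's own standard is fixed by the geometry, outside algebraically special cases (Theorem 2).

The second result is an Einstein–Maxwell counterpart of Brinkmann's theorem on conformally related Einstein metrics [9]. Its proof uses the Cotton and Bach conditions, as did the studies [10, 11] of metrics conformal to Einstein spaces. I know of no earlier proof of either theorem.

# 2. WHAT A STANDARD REQUIRES

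All fields are smooth. Space-time has dimension $d\ge3$ and signature $(+-\dots-)$. Weyl's connection $\mathcal D$ has coefficients

$$\Gamma^\lambda_{\mu\nu}=\left\{{}^{\lambda}_{\mu\nu}\right\}+g_{\mu\nu}w^\lambda-\delta^\lambda_\mu w_\nu-\delta^\lambda_\nu w_\mu . \tag{1}$$

It is unchanged by the gauge transformation $g\to e^{2\lambda}g$, $w\to w+d\lambda$. A quantity multiplied by $e^{r\lambda}$ under this transformation has *power* $r$. The curvature operator $K(X,Y)$ is $W(X,Y)$ times the identity plus a skew operator, where $W=-dw$ is the length curvature. Length is nonintegrable where $W\ne0$.

If the size of an atom depends only on the event, and not on its history or velocity, that size is $1/\beta$ for a positive function $\beta$ of power $-1$. We call such a function a *standard*. Where it is smooth, the connection

$$\Gamma^\lambda_{\mu\nu}+\delta^\lambda_\mu\,(w_\nu+\partial_\nu\ln\beta) \tag{2}$$

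is gauge invariant and preserves $\beta^2g$. Atoms carried by it along different paths therefore agree when reunited.

Each remedy of [1] presupposes a standard. The bubble has $w+d\ln\beta=0$ inside. The torsion connection is (2) in the gauge $\beta=1$. A standard vector has power $-1$ and becomes an actual displacement only after division by $\beta$.

A rule assigning a standard to Weyl geometries, at some of their points, is *intrinsic* if it commutes with local diffeomorphisms and gauge transformations. Such a rule cannot be defined at a point fixed by a symmetry that rescales $g$ there. Integrable geometries may thus have no intrinsic standard anywhere: Minkowski space and the gravitational plane waves are examples [12].

# 3. A STANDARD BUILT FROM THE CURVATURE

Let $S$ be a gauge-invariant tensor with $r$ more lower than upper indices. Thus $r=2$ for $K$ and $r=3$ for $\mathcal DK$. For a unit timelike vector $u$, let $|S|_u^2$ be the sum of the squared components of $S$ in an orthonormal frame with time axis $u$. Then

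$$\|S\|=\inf_u|S|_u \tag{3}$$

has power $-r$.

To treat the case $\|S\|=0$ we use boost weights [13]. Take a null frame $(l,n,e_i)$ with $g(l,n)=1$ and $g(e_i,e_j)=-\delta_{ij}$, and lower all indices. The *level* of a component is the number of its arguments $n$ minus the number of its arguments $l$. The *order* $j$ of $S\ne0$ is the lowest level of a nonzero component. Let $\langle S\rangle^2$ be the sum of the squared components of that level.

A null rotation about $l$ changes a component only by components of lower level, and a rotation of the $e_i$ preserves the sum. So $j$ depends only on the direction of $l$, and $\langle S\rangle$ only on $g$ and $l$. Moreover,

$$\langle S\rangle_{g,\,cl}=|c|^{-j}\langle S\rangle_{g,\,l},\qquad \langle S\rangle_{e^{2\lambda}g,\,e^{-\lambda}l}=e^{-r\lambda}\langle S\rangle_{g,\,l}. \tag{4}$$

We need a known alignment property (cf. [14]): *a tensor $S\neq0$ has $\|S\|=0$ exactly when it has order $\ge1$ for some null direction, and this direction is unique.*

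To see this, fix $u_0$. Any $u$ in the same half-cone equals $(e^tl+e^{-t}n)/\sqrt2$ for some $t\ge0$ and some null frame with $u_0=(l+n)/\sqrt2$. Then $|S|_u^2=\sum_je^{-2jt}S_j^2$, where $S_j^2$ collects level $j$. If $|S|_u\to0$, then $S_j\to0$ for all $j\le0$. These frames form a compact set, and a limit frame gives order $\ge1$. The converse follows on letting $t\to\infty$. Two such directions, used as $l$ and $n$, would make all components vanish.

Now let $W\ne0$ and $\|K\|=0$. The components of $W$ occur among those of $K$ and have level at most one. Hence $K$ has order exactly one for its distinguished direction $l$. If $\mathcal DK\ne0$, let $j$ be its order for the same direction. Define

$$\beta_0=\begin{cases}\|K\|^{1/2}, & \|K\|>0,\\[2pt] \left(\langle\mathcal DK\rangle/\langle K\rangle^{\,j}\right)^{1/(3-2j)}, & \|K\|=0,\ \mathcal DK\ne0.\end{cases} \tag{5}$$

The exponent is defined because $3-2j$ is odd. By (4), $\beta_0$ is independent of the scale of $l$ and has power $-1$. It is therefore an intrinsic standard.

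The only points with $W\ne0$ not covered form the set $Z$ where $\|K\|=0$ and $\mathcal DK=0$. By the compactness just used, $Z$ is closed in $\{W\ne0\}$.

**The set $Z$ is thin.** Locally symmetric Lorentzian Weyl connections are known to be integrable [15]. We need a pointwise statement: *if $W\ne0$ and $K$ has order one, then some operator $K(X,Y)$ fails to annihilate the tensor $K$.*

Write $y\cdot y'=-g(y,y')$ on the span of the $e_i$. Let $B$ be the boost generator, with $Bl=l$ and $Bn=-n$. Let $T_y$ be the null rotation generator, with $T_yl=0$, $T_yn=y$ and $T_ye=(y\cdot e)\,l$. Order one means that $K(l,e)=0$, that $K(l,n)$ and $K(e,e')$ are null rotations, and that

$$K(n,e)=(v\cdot e)\,1+t(e)B+R(e)+T_{y(e)}, \tag{6}$$

where $R(e)$ generates a rotation of the $e_i$. The only components of $W$ are $W(n,e)=v\cdot e$, so $v\ne0$.

Suppose every $K(X,Y)$ annihilates $K$, and hence $W$. Evaluating $K(n,e)\cdot W=0$ on $(n,v)$ gives $t(e)=2v\cdot e$. The first Bianchi identity gives $K(l,n)e=-K(n,e)l=-3(v\cdot e)l$, so $K(l,n)=-3T_v$. Using $[B,T_v]=T_v$ and $[R,T_v]=T_{Rv}$, we get

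$$0=(T_v\cdot K)(n,v)=[T_v,K(n,v)]-|v|^2K(n,l)=-5|v|^2T_v-T_{R(v)v}. \tag{7}$$

This is impossible, since $R(v)v$ is orthogonal to $v$.

By the Ricci identity, $\mathcal D\mathcal DK\ne0$ at each point of $Z$. Since $\mathcal DK=0$ there, some coordinate component of $\mathcal DK$ has a nonzero gradient. Its zero set is locally a smooth hypersurface containing $Z$.

**Smoothness.** By the Tarski–Seidenberg theorem, (5) is a semi-algebraic function of the orthonormal components of $K$ and $\mathcal DK$. Its domain therefore splits into finitely many embedded submanifolds, on each of which it is smooth [16]. Their preimages in a space-time chart are finitely many locally closed sets. The union of the interiors of these sets is dense in the domain of $\beta_0$, and $\beta_0$ is smooth there. We have proved:

**Theorem 1.** *In a Lorentzian Weyl geometry of dimension $d\ge3$, formula (5) defines an intrinsic standard at every point with $W\neq0$ outside a relatively closed set $Z$. Locally, $Z$ lies in a smooth hypersurface. The standard is smooth on a dense open subset of $\{W\ne0\}$.*

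# 4. LIMITS OF THE CONSTRUCTION

None of the qualifications in Theorem 1 can be dropped. Consider

$$g=2\,du\,dv-dx^2-dy^2,\qquad w=f(u,x)\,du. \tag{8}$$

Put $C_XY=g(X,Y)\partial_v-du(X)Y-du(Y)X$ and $\sigma=df+f^2du$. From (1),

$$K(X,Y)=\sigma(X)C_Y-\sigma(Y)C_X,\qquad \mathcal DW=-(df_x+3ff_x\,du)\otimes(dx\wedge du). \tag{9}$$

For $f=x$ and for $f=x+ux^2$, the maps $F_a(u,v,x,y)=(u/a,\,a^3v,\,ax,\,ay)$ preserve $w$ and multiply $g$ by $a^2$. Every intrinsic standard thus satisfies $\beta\circ F_a=\beta/|a|$.

**1) The hypersurface occurs.** For $f=x$, translations in $u,v,y$ are also symmetries. No intrinsic standard exists on $x=0$, because $F_a$ fixes the origin. Elsewhere $\mathcal DW\ne0$, and symmetry gives $\beta_0=\mathrm{const}/|x|$. A polynomial curvature invariant of power $-r<0$ would be a multiple of $|x|^{-r}$ on each side. Being smooth, it vanishes. So (5) works here although every polynomial gauge fails.

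**2) The derivative of $K$ is needed.** For $f=x$, choose $l=\partial_v$ and $e_1$ along $\sigma$. By (9), $K$ has only components of level one. The linear map $(l,e_i,n)\to(a^3l,\,ae_i,\,n/a)$ then fixes $K$ and rescales $g$. No rule using only the values of $g$ and $K$ at a point is defined anywhere in this geometry.

**3) Discontinuities are unavoidable, even off $Z$.** For $f=x+ux^2$, both $W$ and $\mathcal DW$ are nonzero at $P=(1,0,0,0)$ and $Q=(0,0,1,0)$. As $a\to\infty$, the points $P_a=(1,0,1/a,0)$ tend to $P$ and $F_aP_a$ tends to $Q$. Since $\beta(F_aP_a)=\beta(P_a)/a$, no intrinsic standard is continuous at both points.

**4) The signature matters.** For $g=2\,dx\,dp+2\,dy\,dq$ and $w=x\,dy$, every point is fixed by a dilation of $(p,q)$. This nonintegrable geometry has no intrinsic standard.

# 5. THE FIELD EQUATIONS WITH TWO GAUGE FUNCTIONS

From now on space-time is connected and four-dimensional. Outside matter, the Weyl–Dirac equations [1, Eqs. (49), (50)] say that $(\beta^2g,W)$ solves the Einstein–Maxwell equations with the cosmological constant $\Lambda$ of the action. For given $g,w,\Lambda$, we call a smooth positive solution $\beta$ a *Dirac gauge*.

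Suppose there are two different ones. Choose the gauge so that they are $\beta=1$ and $\hat\beta=1/h$. Let $\nabla$ be the Levi-Civita derivative of $g$, and set

$$\xi=dh,\qquad N=\xi_a\xi^a,\qquad \vartheta=\tfrac14\Box h,\qquad s=h^2-1,\qquad \Lambda_0=\Lambda/6 .$$

We use the spinor conventions of [17], with Maxwell spinor $\varphi_{AB}$ and conformal curvature $\Psi_{ABCD}$. Einstein's equations read $\Phi_{ab}=2\varphi_{AB}\bar\varphi_{A'B'}$ and $R=24\Lambda_0$. Maxwell's equations say that $\chi_{ABCC'}=\nabla_{CC'}\varphi_{AB}$ is symmetric in $ABC$.

For $\hat g=h^{-2}g$, the conformal transformation laws [17] are

$$\hat\varphi=h\varphi,\qquad\hat\Psi=\Psi,\qquad\hat\chi=h\chi+\eta,\qquad \eta_{ABCC'}=3\,\xi_{C'(A}\varphi_{BC)},$$

$$\hat\Phi_{ab}=\Phi_{ab}+h^{-1}(\nabla_a\xi_b-\vartheta g_{ab}),\qquad \hat\Lambda_0=h^2\Lambda_0-h\vartheta+\tfrac12N. \tag{10}$$

The equations for $\hat g$ are therefore

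$$\nabla_a\xi_b=\vartheta g_{ab}+hs\,\Phi_{ab},\qquad N=2h\vartheta-2\Lambda_0s. \tag{11}$$

Differentiating the second gives $\nabla_a\vartheta=s\Phi_{ab}\xi^b+2\Lambda_0\xi_a$. So $(h,\xi,\vartheta)$ obeys a closed system of ordinary differential equations along every curve. Two Dirac gauges that agree on an open set consequently agree everywhere.

It follows that $s\ne0$ on a dense open set. By (11), also $\xi\ne0$ on a dense open subset of $\{W\neq0\}$. We work at points where both hold.

**The Cotton condition.** The Bianchi identity is

$$\nabla^D_{D'}\Psi_{ABCD}=2\bar\varphi_{C'D'}\chi_{ABC}{}^{C'}. \tag{12}$$

For $\hat g$, its left side becomes $h\nabla^D_{D'}\Psi_{ABCD}-\xi^D_{D'}\Psi_{ABCD}$ and its right side becomes $2h^2\bar\varphi_{C'D'}\hat\chi_{ABC}{}^{C'}$, with indices raised by $g$. Subtracting,

$$\xi^D_{D'}\Psi_{ABCD}=-2h\,\bar\varphi_{C'D'}\,z_{ABC}{}^{C'},\qquad z=s\chi+h\eta. \tag{13}$$

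**The Bach condition.** The Bach tensor $B_{ab}=(\nabla^C_{A'}\nabla^D_{B'}+\Phi^{CD}{}_{A'B'})\Psi_{ABCD}$ obeys $\hat B=h^2B$ [10, 17]. Insert (12) and use

$$\Box\varphi_{AB}=2\Psi_{ABCD}\varphi^{CD}-8\Lambda_0\varphi_{AB},\qquad \Box_{A'B'}\varphi_{CD}=0 .$$

The first relation follows from Maxwell's equations and the second from $\Phi=2\varphi\bar\varphi$. The terms containing $\Psi$ cancel, leaving (cf. [11])

$$B_{ab}=-2G(\chi)_{ab}+8\Lambda_0\varphi_{AB}\bar\varphi_{A'B'},\qquad G(\chi)_{ab}=\chi_{ABc}\,\bar\chi_{A'B'}{}^{c}. \tag{14}$$

Hence $G(h\chi+\eta)=G(\chi)$. Expanding the Hermitian form $G$ shows that $G(z)-G(\eta)=s\,[G(h\chi+\eta)-G(\chi)]$. Therefore

$$G(z)=G(\eta). \tag{15}$$

# 6. UNIQUENESS OF DIRAC'S GAUGE FUNCTION

**Non-null field: the algebraic equations.** Take a dyad $o,\iota$, with tetrad $(l,n,m,\bar m)$, such that only $\varphi_1$ is nonzero. Put

$$a=l(h),\quad b=n(h),\quad c=m(h),\quad A=ab,\quad C=|c|^2,\quad \psi_k=\frac{\Psi_k}{4h|\varphi_1|^2},$$

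so that $N=2(A-C)$. Write $z_{k,0}$ and $z_{k,1}$ for the components with $k$ unprimed indices equal to $1$ and with primed index $0'$ or $1'$. Equation (13) becomes

$$z_{k,0}=2\varphi_1(\bar c\psi_k-a\psi_{k+1}),\qquad z_{k,1}=2\varphi_1(c\psi_{k+1}-b\psi_k). \tag{16}$$

The nonzero components of $\eta$ are $(\eta_{1,0},\eta_{1,1},\eta_{2,0},\eta_{2,1})=2\varphi_1(a,c,\bar c,b)$. For $j,k=0,1,2$,

$$G(z)_{jk}=z_{j,0}\overline{z_{k+1,1}}+z_{j+1,1}\overline{z_{k,0}}-z_{j,1}\overline{z_{k,1}}-z_{j+1,0}\overline{z_{k+1,0}} .$$

In terms of the symmetric matrix $H_{jk}=\psi_{j+k}$, equation (15) now reads

$$HS\bar H=S_0,\qquad S=\begin{pmatrix}-b^2&0&\bar c^2\\0&N&0\\c^2&0&-a^2\end{pmatrix},\quad S_0=\begin{pmatrix}-a^2&0&c^2\\0&N&0\\\bar c^2&0&-b^2\end{pmatrix}. \tag{17}$$

Evaluating $HS\bar H\bar SH$ in two ways gives $HS\bar S_0=S_0\bar SH$. Since $S$ and $S_0$ are Hermitian, this says that $S_0\bar SH$ is symmetric. With $L=A^2+C^2-N^2$, we obtain

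$$L\psi_1=2a^2c^2\psi_3,\qquad L\psi_3=2b^2\bar c^2\psi_1,\qquad a^2c^2\psi_4=b^2\bar c^2\psi_0. \tag{18}$$

The first two equations have determinant

$$L^2-4A^2C^2=-3(A-C)^2(3A-C)(3C-A). \tag{19}$$

Multiply them by $b\bar c$ and $ac$ respectively, and add. Since $L-2AC=-\tfrac34N^2$, this gives

$$N\,(b\bar c\,\psi_1+ac\,\psi_3)=0. \tag{20}$$

**Excluding the degenerate ratios.** We claim that $A/C$ cannot be constant on an open set where $AC\neq0$.

By (11), the Hessian of $h$ has eigenvalue $p=\vartheta+hs\Phi_{11}$ on the plane of $l,n$ and eigenvalue $q=\vartheta-hs\Phi_{11}$ on the plane of $m,\bar m$. Note that $p\ne q$.

Let $V=bl+an+\bar cm+c\bar m$. Up to multiples of $l$ and $n$ respectively,

$$\nabla_Vl=-\bar\alpha m-\alpha\bar m,\qquad\nabla_Vn=\gamma m+\bar\gamma\bar m,$$

where $2\varphi_1\alpha=o^Ao^B\nabla_V\varphi_{AB}$ and $2\varphi_1\gamma=-\iota^A\iota^B\nabla_V\varphi_{AB}$. In components,

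$$2\varphi_1\alpha=b\chi_{0,0}+\bar c\chi_{0,1}+c\chi_{1,0}+a\chi_{1,1},$$

and $-2\varphi_1\gamma$ is the same expression with each first index increased by two. Substituting $s\chi=z-h\eta$ and (16), we find

$$s\alpha=-N\psi_1-2hac,\qquad s\gamma=N\psi_3+2hb\bar c .$$

The multiples of $l$ and $n$ cancel in the derivative of $A=ab$. Using (20),

$$V(A)=2Ap+2\,\mathrm{Re}(ac\gamma-b\bar c\alpha)=2Ap+\frac{8hAC}{s}.$$

Also $V(A-C)=\tfrac12V(N)=2Ap+2Cq$, so $V(C)=-2Cq+8hAC/s$. Hence

$$V(\ln|A/C|)=4\vartheta-\frac{4hN}{s}. \tag{21}$$

If $A/C$ were constant, (21) and (11) would give $N=2\Lambda_0s^2/(h^2+1)$. Then $dN$ would be proportional to $\xi$, making $\xi$ an eigenvector of the Hessian. But $\xi$ has a nonzero part in each of the two planes, and $p\ne q$. This proves the claim.

On a dense set, therefore, either $A=C=0$, or else (19) is nonzero and $A^2\ne C^2$.

**Solving the equations.** If $A=C=0$, then $c=0$ and exactly one of $a,b$ vanishes. For $b=0$, the diagonal of (17) gives $|\psi_2|=1$ and $\psi_3=\psi_4=0$. For $a=0$, it gives $|\psi_2|=1$ and $\psi_0=\psi_1=0$.

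In the other case $N\neq0$, and (18) gives $\psi_1=\psi_3=0$. The middle entry of (17) then gives $|\psi_2|=1$. Equations (17) and (18) are unchanged by a common phase of the $\psi_k$, so in solving them we may take $\psi_2=1$. The entries $00$ and $02$ become

$$b^2|\psi_0|^2=2\,\mathrm{Re}(\bar c^2\psi_0),\qquad \bar c^2\psi_0\bar\psi_4=b^2\psi_0+a^2\bar\psi_4. \tag{22}$$

If $c=0$, then $b\ne0$, and so $\psi_0=0$. If $c\ne0$, put $x=\bar c^2\psi_0$ and $y=c^2\psi_4$. By (18) and (22),

$$a^2y=b^2x,\qquad x\bar y=2b^2\,\mathrm{Re}\,x,\qquad b^2|x|^2=2C^2\,\mathrm{Re}\,x .$$

The first two give $b^2|x|^2=2A^2\,\mathrm{Re}\,x$. Since $A^2\ne C^2$, we get $\mathrm{Re}\,x=0$, and then $x\bar y=0$.

In every case, therefore,

$$|\Psi_2|=4h|\varphi_1|^2,\qquad\text{and}\qquad \Psi_0=\Psi_1=0\ \text{ or }\ \Psi_3=\Psi_4=0. \tag{23}$$

These conditions are closed, so they hold at every point where $W$ is non-null. The first determines $h$ from $g$ and $W$. Any further Dirac gauge different from $\beta$ must thus equal $\hat\beta$ on an open set, and hence everywhere.

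**Null field.** Let $\varphi_{AB}=\varphi_2o_Ao_B\neq0$ on an open set. Contracting (13) with $\bar o^{D'}$ gives $\Psi_{ABCD}\,\xi^D_{D'}\bar o^{D'}=0$. Where $\xi^D_{D'}\bar o^{D'}\ne0$, the Petrov type is therefore N or O.

Where this spinor vanishes on an open set, $\xi$ is proportional to $l$. Differentiating $N=0$ gives $\vartheta=0$, so $\nabla_a\xi_b\propto l_al_b$ and the direction of $o$ is parallel. By their symmetry, $\chi$ and $\eta$ are then proportional to $o_Ao_Bo_C$. Equation (13) gives $\Psi_{ABCD}o^D\propto o_Ao_Bo_C$, which means type III, N or O. This condition is closed, so it holds throughout the null region.

Restoring an arbitrary gauge in (23), we arrive at the second result.

**Theorem 2.** *Let a connected four-dimensional Weyl geometry admit two different Dirac gauges $\beta,\hat\beta$ for the same $\Lambda$.*

*(a) At every point where $W$ is non-null, the conformal curvature has type II or D, with a repeated principal null direction shared with $W$, and*

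$$\beta\hat\beta=\frac{4|\varphi_1|^2}{|\Psi_2|}. \tag{24}$$

*If such a point exists, there is no third Dirac gauge.*

*(b) On every open set where $W$ is null and nonzero, the type is III, N or O.*

*In particular, there is at most one Dirac gauge if the type is I at a single point with $W\ne0$.*

The last statement follows because type I is an open condition.

Both exceptions occur, with $\Lambda=0$. For (a), take the extremal Reissner–Nordström field on $r>r_0$:

$$g=U\,dt^2-U^{-1}dr^2-r^2d\Omega^2,\qquad U=(1-r_0/r)^2,\qquad w=(r_0/r)\,dt .$$

The function $h=(r-r_0)/r_0$ solves (11), and $\hat g$ is the image of $g$ under the Couch–Torrence inversion [18]. Here $|\Psi_2|=r_0(r-r_0)/r^4$ and $4|\varphi_1|^2=r_0^2/r^4$, in agreement with (24).

For (b), take (8) with $f=x$. By (10), $\beta=1/h(u)$ is a Dirac gauge whenever $h>0$ and $h''=h^3$. Locally this is a two-parameter family, so no finite bound holds for null fields.

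# 7. CONCLUSION

The constructions of [1] make length integrable once a standard has been supplied. Theorem 1 shows that a nonintegrable Lorentzian geometry already contains one. With it, (2) becomes a canonical integrable connection on a dense open part of the nonintegrable region, the same inside and outside atoms. The time $\int\beta_0\,ds$ is local, gauge invariant and free of the second clock effect. It is not in general an affine parameter of (1), so there is no conflict with [7].

We do not claim that real atoms follow $\beta_0$. In the Weyl–Dirac theory they follow Dirac's function, and Theorem 2 applies to that function in source-free regions. Near a point of type I with $W\ne0$, it is itself intrinsic. For any non-null field, the geometry fixes it up to a twofold choice, and the two choices are related by (24).
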